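\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\title{Weighted theta series and the kernel\\ of the theta operator mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the level one Siegel modular forms of B\"ocherer, Kodama and Nagaoka in the kernel of the theta operator mod $p$ from one finite Fourier transform and an orbit count. We also show that their theorem on theta series with harmonic polynomial needs a restriction for small primes.
\end{abstract}

\section{Introduction}

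The theta operators act on Fourier series of degree $n$ by
$$
\Theta^{[r]}:\ \sum_T a(T)e^{2\pi i\,\mathrm{tr}(TZ)}\longmapsto \sum_T T^{[r]}a(T)e^{2\pi i\,\mathrm{tr}(TZ)},
$$
where $T^{[r]}$ is the matrix of $r\times r$ minors of $T$. If $S$ is an even positive definite matrix of size $n$ whose rank mod $p$ is less than $r$, then $\Theta^{[r]}$ annihilates mod $p$ both
$$
\vartheta^n_S=\sum_{X\in\Z^{(n,n)}}e^{\pi i\,\mathrm{tr}(S[X]Z)}
\quad\text{and}\quad
\vartheta^n_{S,\det}=\sum_{X\in\Z^{(n,n)}}\det X\,e^{\pi i\,\mathrm{tr}(S[X]Z)}.
$$
The difficulty is to find congruent forms of level one and small weight. B\"ocherer, Kodama and Nagaoka give three such ``strong constructions'' \cite[Theorems 4.1, 4.2, 5.2]{BKN}. The third, which takes up most of their work, states that for $\det S=p\equiv3\pmod 4$ the series $\vartheta^n_{S,\det}$ is congruent to a level one cusp form of weight $\frac n2+1+3\frac{p-1}2$.

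Their proofs split the trace from $\Gamma_0^n(p)$ into $n+1$ pieces and estimate each piece $p$-adically. The first two theorems rest on the level changing results of \cite{BN2}. The third uses maximal lattices and Witt invariants, and in half of the cases an auxiliary prime, a second trace and the $q$-expansion principle.

We use none of these tools. We write the level one form as a single sum over a dual lattice, with explicit $p$-integral weights (Section 3). All the congruences then come from counting orbits of a $p$-group. Section 4 proves Theorems 4.1 and 4.2 of \cite{BKN} exactly as stated. Section 5.2 proves their Theorem 5.2, by one construction, in every case that their argument reaches. It also treats $p\equiv1\pmod4$, which was left open in \cite[Remark 5.3]{BKN}.

One qualification is necessary: \emph{Theorem 5.2 of \cite{BKN} is false in the generality in which it is printed.} When $8\mid n+p-1$, the auxiliary prime in its proof exists only if $p\geq 2n+3$. We improve this bound to $p\geq n+3$ in Section 5.3. In Section 6 we give counterexamples for $p=3$ and all $n\equiv6\pmod 8$ with $n\geq94$. We do not decide the other cases with $8\mid n+p-1$ and $p\leq n+1$. The counterexamples use deep results on automorphic forms, but nothing else in the paper depends on them.

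Several ingredients come from earlier work. The use of lattices with a fixed point free isometry of order $p$ is due to B\"ocherer and Nagaoka \cite{BN1}, and adding three of them to $S$ is the idea of \cite{BKN}. Skoruppa \cite{Sk} lowered the level in degree one by realizing $S$ as a fixed lattice and then taking a trace. Schulze-Pillot \cite{SP} applied the orbit count to unimodular lattices to find forms in the kernel of $\Theta^{[n]}$. Our weighted series is a scalar multiple of the trace of a theta series, studied by B\"ocherer, Funke and Schulze-Pillot \cite{BFS}; for degree one see also \cite{MS,Sk}. Its modularity is therefore not new, although we verify it directly. The simplification comes from counting orbits in this closed form and, in Section 5, from a suitable glue vector.

\section{Preliminaries}

\subsection{Siegel modular forms and congruences}

Throughout, $p$ is an odd prime and $e(z)=e^{2\pi iz}$. We write $M_k(\Gamma^n)$ and $S_k(\Gamma^n)$ for the modular forms and cusp forms of weight $k$ for $\Gamma^n=Sp(n,\Z)$. This group is generated by the integral translations and $Z\mapsto-Z^{-1}$. Congruences are coefficientwise congruences mod $p$ in $\Z_{(p)}$. The finer convention of \cite{BKN} is covered in Remark \ref{fine}.

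\subsection{Lattices}

Lattices are positive definite, with bilinear form $B$ and $q(x)=\frac12B(x,x)$. We identify a lattice with its Gram matrix, and $\Lambda(p)$ denotes $\Lambda$ with the form $pB$. Until Section 6, every lattice is even and satisfies $p\Lambda^\sharp\subset\Lambda$, unless it is a dual lattice $\Lambda^\sharp$. Then $D_\Lambda=\Lambda^\sharp/\Lambda$ is a nondegenerate quadratic space over $\Fp$, with $q$ taking values in $\frac1p\Z/\Z$. Adjoining a nonzero isotropic class to $\Lambda$ gives an even lattice of determinant $p^{-2}\det\Lambda$. Milgram's formula \cite[Appendix 4]{MH} reads
\begin{equation}\label{milgram}
\sum_{y\in D_\Lambda}e(q(y))=|D_\Lambda|^{1/2}\,e(\mathrm{rank}\,\Lambda/8).
\end{equation}
Conversely, a nondegenerate quadratic space which satisfies \eqref{milgram} for a rank larger than its dimension comes from a lattice of that rank \cite[Corollary 1.10.2]{Ni}. The two lines over $\Fp$ have Gauss sums $\pm\sqrt{(-1)^{(p-1)/2}p}$, and the two planes have Gauss sums $\pm p$. So a lattice $S$ of rank $n$ with $\dim D_S=1$ exists if and only if $4\mid n+p-1$, and one with $\dim D_S=2$ exists if and only if $4\mid n$.

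As in \cite{BN1}, a lattice is \emph{$p$-special} if it has an isometry of order $p$ that fixes no nonzero vector. We put
$$
A=\Big\{x\in\Z^p\ \Big|\ \sum x_i=0\Big\},\qquad L=A^\sharp(p).
$$
These lattices have rank $p-1$ and determinants $p$ and $p^{p-2}$. Both are $p$-special for the cyclic shift $\sigma$ of the coordinates. Since $|D_A|=p$, the shift acts trivially on $D_A$.

\subsection{Theta series}

Let $\Lambda$ have rank $2k$ and put $D=D_\Lambda$. For $\x=(x_1,\dots,x_n)\in(\Lambda^\sharp)^n$ let
$$
q(\x)=\tfrac12\big(B(x_i,x_j)\big)_{i,j},\qquad e_\x(Z)=e(\mathrm{tr}(q(\x)Z)).
$$
Let $P$ be either $1$ or $\det(\lambda_i(x_j))$, with linear forms $\lambda_1,\dots,\lambda_n$ on $\Lambda\otimes\mathbb Q$. Put $\nu=0$ or $\nu=1$ accordingly. The determinant is harmonic because it is linear in each $x_j$. For a function $\varphi$ on $D^n$ define
$$
\vartheta(\varphi,P)=\sum_{\x\in(\Lambda^\sharp)^n}\varphi(\x)P(\x)\,e_\x .
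$$
The classical inversion formula (Poisson summation, see \cite[Kapitel III]{Fr}) is
\begin{equation}\label{inv}
\vartheta(\varphi,P)(-Z^{-1})=\det(Z)^{k+\nu}\,\vartheta(\widehat\varphi,P)(Z).
\end{equation}
Here $\widehat\varphi$ is obtained by applying, in each of the $n$ variables, the transform
$$
\mathcal Ff(z)=i^{-k}|D|^{-1/2}\sum_{y\in D}f(y)\,e(-B(y,z)).
$$

\section{Theta series of level one}

\begin{Def}
Let $\Lambda$ have rank $2k\equiv0\pmod4$ and determinant $p^{2m}$, and put $\varepsilon=(-1)^{k/2}$. We call $\Lambda$ \emph{admissible} (in degree $n$) if $\varepsilon=1$ or $m>n$. In this case let
$$
w_r=\prod_{i=1}^r\frac1{1+\varepsilon p^{m-i}}\qquad(0\leq r\leq n).
$$
A tuple $\x\in(\Lambda^\sharp)^n$ is \emph{isotropic} if it spans a totally isotropic subspace of $D_\Lambda$, that is, if $q(\x)$ is half-integral. We put $w(\x)=w_r$ if this subspace has dimension $r$, and $w(\x)=0$ if $\x$ is not isotropic.
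\end{Def}

Admissibility excludes the denominator $1-p^0$. Hence
$$
w_0=1,\qquad w_r\in\Z_{(p)},\qquad w_r\equiv1\pmod p\ \text{ for } r<m.
$$

\begin{Prop}\label{levelone}
If $\Lambda$ is admissible, then
$$
F_{\Lambda,P}:=\sum_{\x\in(\Lambda^\sharp)^n}w(\x)P(\x)\,e_\x
$$
lies in $M_{k+\nu}(\Gamma^n)$. It is a cusp form if $\nu=1$.
\end{Prop}

\begin{proof}
Only half-integral matrices $q(\x)$ occur, and for $\nu=1$ only positive definite ones. By \eqref{inv} and the symmetry of $w$, it suffices to show that $\mathcal F$ fixes $f(y)=w(y,x_2,\dots,x_n)$ for all $x_2,\dots,x_n\in D$. We may assume that these vectors span a totally isotropic subspace $W$, of dimension $r$ say, since otherwise $f=0$. Put
$$
f_t(y)=1_{W^\perp}(y)\,e(tq(y))\quad(t\in\Fp),\qquad f_\infty=\varepsilon p^{m-r}\,1_W .
$$
The sum of these $p+1$ functions is $p(1+\varepsilon p^{m-r-1})$ on $W$, is $p$ on the other isotropic vectors of $W^\perp$, and is zero elsewhere. Thus
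$$
f=\frac{w_{r+1}}p\sum_{t\in\Fp\cup\{\infty\}}f_t ,
$$
and it is enough to check that $\mathcal Ff_t=f_{-1/t}$.

For $t=0,\infty$ this is orthogonality of characters. Let $t\neq0,\infty$. By \eqref{milgram} and Galois conjugation, $\sum_ye(tq(y))=\varepsilon p^m$. Completing the square then shows that $\mathcal F$ takes $e(tq(y))$ to $e(-t^{-1}q(z))$. Finally,
$$
f_t(y)=p^{-r}\sum_{u\in W}e(tq(y-u)),
$$
and averaging a function over $W$ multiplies its transform by $1_{W^\perp}$.
\end{proof}

We abbreviate $F_{\Lambda,1}$ to $F_\Lambda$.

\section{Strong constructions}

\begin{Thm}\label{T1}
Let $4\mid n$. Assume $p\geq n+3$, or $p\equiv1\pmod4$ and $p\geq n$. Then some $F\in M_{\frac n2+p-1}(\Gamma^n)$ satisfies $F\not\equiv0$ and $\Theta^{[n-1]}(F)\equiv\Theta^{[n]}(F)\equiv0\pmod p$.
\end{Thm}

\begin{Thm}\label{T2}
Let $4\mid n+p-1$ and $p\geq2n+3$. Then some $F\in M_{\frac n2+\frac{p-1}2}(\Gamma^n)$ satisfies $F\not\equiv0$ and $\Theta^{[n]}(F)\equiv0\pmod p$.
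\end{Thm}

Take any $S$ of rank $n$ with $\dim D_S=2$ for the first theorem, and with $\dim D_S=1$ for the second. The rank of $S$ mod $p$ is $n-\dim D_S$, and $\vartheta^n_S$ has constant term $1$. It therefore suffices to find $F\equiv\vartheta^n_S$ of the stated weight.

Suppose that $K$ is $p$-special and $S\perp K$ is admissible. The isometry of $K$ preserves $w(\x)$ and $e_\x$, and its orbits outside $(S^\sharp)^n$ have length $p$. Hence
\begin{equation}\label{fixed}
F_{S\perp K}\equiv\sum_{\x\in(S^\sharp)^n}w(\x)\,e_\x\pmod p.
\end{equation}
The right side is $\vartheta^n_S$ if $D_S$ has no nonzero isotropic vector.

\begin{proof}[Proof of Theorem \ref{T2}]
The lattice $S\perp L$ has $m=\frac{p-1}2>n$. Take $F=F_{S\perp L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $p\geq n+3$, let $K=L\perp L$, of determinant $p^{2(p-2)}$. Otherwise $p\equiv1\pmod4$, so $D_{A\perp A}$ is isotropic and $A\perp A$ has an even unimodular overlattice $M$. It is stable under $(\sigma,\sigma)$, and we let $K=M(p)$, of determinant $p^{2(p-1)}$. The lattice $S\perp K$ has $m=p-1$ or $m=p$ respectively, so $m>n$. If $D_S$ is anisotropic, take $F=F_{S\perp K}$.

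If $D_S$ is hyperbolic, its two isotropic lines give even unimodular overlattices $S_1,S_2$ of $S$. As $w_1\equiv1$, the right side of \eqref{fixed} is congruent to $\vartheta^n_{S_1}+\vartheta^n_{S_2}-\vartheta^n_S$. The lattices $S_i\perp K$ are admissible: we have $m=p-2>n$ for the first choice of $K$, and $\varepsilon=1$ for the second. Take $F=F_{S_1\perp K}+F_{S_2\perp K}-F_{S\perp K}$.
\end{proof}

\section{Strong construction with harmonic polynomial}

\subsection{The theorem}

\begin{Thm}\label{T3}
Let $S$ be an even lattice of rank $n$ and determinant $p$, where $p\neq5$ is an odd prime. Assume that
$$
8\mid n+3(p-1)\qquad\text{or}\qquad p\geq n+3 .
$$
Then there is $F\in S_{\frac n2+1+3\frac{p-1}2}(\Gamma^n)$ with $F\equiv\vartheta^n_{S,\det}\pmod p$.
\end{Thm}

\begin{Rem}
For $p\equiv3\pmod4$ the first condition says $n+p-1\equiv4\pmod8$, which is the case of \cite[\S5.2]{BKN}. For $n=2$ every $p\equiv3\pmod4$ is allowed, and we recover \cite[Proposition 5.1]{BKN}.
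\end{Rem}

Fix a basis of $S$. Each lattice below has $S\otimes\mathbb Q$ as an orthogonal summand of its rational span. We let $P(\x)$ be the determinant, in the chosen basis, of the projections of $x_1,\dots,x_n$ to $S\otimes\mathbb Q$. This is an integer if the projections lie in $S$. It lies in $\frac1p\Z$ if they lie in $S^\sharp$, because $[S^\sharp:S]=p$. Orbits of length $p^2$ will therefore be negligible, and only those of length $p$ need attention.

\subsection{The case $8\mid n+3(p-1)$ or $p\geq2n+3$}

Choose an isotropic vector
$$
g=(g_0,g_1,g_2)\in D_S\perp D_A\perp D_A\qquad\text{with all } g_i\neq0 .
$$
For $p\geq7$ this is possible because a smooth conic has $p+1$ points, at most six of which lie on the coordinate lines. For $p=3$ the hypothesis gives $n\equiv2\pmod8$. Then $D_S\cong D_A$ by \eqref{milgram}, and any nonzero $g_i$ will do. Put
$$
\Lambda=\big((S\perp A\perp A)+\Z g\big)\perp L .
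$$
This lattice has rank $n+3(p-1)\equiv0\pmod4$ and determinant $p\cdot p^{p-2}$. So $m=\frac{p-1}2$, and $\Lambda$ is admissible. Its dual consists of those
$$
y=(y^{(0)},y^{(1)},y^{(2)},y^{(3)})\in S^\sharp\perp A^\sharp\perp A^\sharp\perp L^\sharp
$$
whose class is orthogonal to $g$.

\begin{Lem}\label{glue}
Let $y\in\Lambda^\sharp$ and $q(y)\in\Z$. If at most one of $y^{(1)},y^{(2)},y^{(3)}$ is nonzero, then $y^{(0)}\in S$.
\end{Lem}

\begin{proof}
All three $q(g_i)$ are nonzero. Write the class of $y^{(0)}$ as $ag_0$. If $y^{(1)}=y^{(2)}=0$, orthogonality to $g$ gives $a=0$. Otherwise we may assume by symmetry that $y^{(2)}=y^{(3)}=0$. If $bg_1$ is the class of $y^{(1)}$, then
$$
a\,q(g_0)+b\,q(g_1)=0,\qquad a^2q(g_0)+b^2q(g_1)=0 .
$$
For $a\neq0$ these equations force $b=a$ and $q(g_0)+q(g_1)=0$. Since $g$ is isotropic, this contradicts $q(g_2)\neq0$.
\end{proof}

Now take $F=F_{\Lambda,P}$. By Proposition \ref{levelone} it is a cusp form of the required weight. The group $G=\langle\sigma\rangle^3$ acts on the last three components. It fixes the class $g$, so it preserves $\Lambda$, and it preserves each term $w(\x)P(\x)e_\x$. The orbit of an isotropic tuple $\x$ has length $p^j$, where $j$ is the number of nonzero projections among $\x^{(1)},\x^{(2)},\x^{(3)}$.
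\begin{itemize}
\item If $j\geq2$, the orbit contributes $0$ mod $p$, since $P(\x)\in\frac1p\Z$.
\item If $j=1$, then $P(\x)\in\Z$ by Lemma \ref{glue}, and the orbit again contributes $0$ mod $p$.
\item The tuples with $j=0$ are exactly those in $S^n$, by the same lemma. They have $w(\x)=1$ and contribute $\vartheta^n_{S,\det}$.
\end{itemize}
Hence $F\equiv\vartheta^n_{S,\det}\pmod p$.\qed

\subsection{Variant: the case $p\geq n+3$}

This subsection is needed only to go beyond the range reached in \cite{BKN}. Write $\vartheta=\vartheta^n_{S,\det}$. For $K\in\{A,L\}$ let $R_K=\sum P(\x)e_\x$, summed over the isotropic tuples in $(S\perp K)^\sharp$ with nonzero projection to $K^\sharp$. These tuples fall into orbits of length $p$, so $R_K$ has integral coefficients.

Suppose that $\Lambda=S\perp K_1\perp K_2\perp K_3$, with $K_i\in\{A,L\}$, has $m>n$. Then all $w_r\equiv1$, and the same orbit count gives
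$$
F_{\Lambda,P}\equiv\vartheta+R_{K_1}+R_{K_2}+R_{K_3}.
$$
The triples $(A,L,L)$ and $(L,L,L)$ have $m\geq p-1>n$. Therefore
$$
F':=3F_{S\perp A\perp L\perp L,P}-2F_{S\perp L\perp L\perp L,P}\equiv\vartheta+3R_A .
$$
Tuples in $(S\perp A)^n$ have integral $P$ and contribute $0$ mod $p$ to $R_A$. So if $D_{S\perp A}$ is anisotropic, then $R_A\equiv0$ and we take $F=F'$.

Otherwise $S\perp A$ has an even unimodular overlattice. It is then admissible, with $\varepsilon=1$, $m=1$ and $w_1=\frac12$, so $F_{S\perp A,P}\equiv\vartheta+\frac12R_A$. The lattice $L\perp L$ has $m=p-2>n$, and $F_{L\perp L}\equiv1$ has weight $p-1$. Thus
$$
F=\tfrac15\big(6F_{L\perp L}\,F_{S\perp A,P}-F'\big)\equiv\vartheta ,
$$
which completes the proof of Theorem \ref{T3}.\qed

\begin{Rem}\label{fine}
In \cite{BKN}, $f\equiv f'$ means $\nu_p(f-f')>\nu_p(f)$, where $\nu_p$ is the least valuation of a coefficient. Theorem \ref{T3} holds in this sense too. If $S$ has an automorphism of determinant $-1$, then $\vartheta=0$ and we take $F=0$. Otherwise the coefficient of $\vartheta$ at $\frac12S$ is $|O(S)|$. A Sylow $p$-subgroup $H$ of $O(S)$ acts trivially on $D_S$, preserves $P$, and acts freely on the projections $\x^{(0)}$ with $P(\x)\neq0$. Replacing $G$ by $H\times G$ multiplies each relevant orbit length by $|H|$, and so gives $F\equiv\vartheta\pmod{p|H|}$.
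\end{Rem}

\section{The case $p=3$}

Let $p\equiv3\pmod4$ and $8\mid n+p-1$. The argument of \cite[\S5.3]{BKN} needs a prime $\ell$ with
$$
\Big(\frac{-p}\ell\Big)=-1\qquad\text{and}\qquad p\nmid\prod_{i=1}^n(1+\ell^i).
$$
By quadratic reciprocity the first condition gives $p\mid1+\ell^{(p-1)/2}$. Thus, contrary to \cite[Remark 5.5]{BKN}, no such $\ell$ exists for $p\leq2n+1$. The following proposition shows that the conclusion itself fails for $p=3$, where the asserted weight is $\frac n2+4$.

\begin{Prop}
Let $n\equiv6\pmod8$ and $n\geq94$.

(i) There is an even lattice $S$ of rank $n$ and determinant $3$ with $\vartheta^n_{S,\det}\not\equiv0\pmod3$.

(ii) $S_{\frac n2+4}(\Gamma^n)=0$.
\end{Prop}

\begin{proof}[Proof of (i)]
In every rank $\geq43$ there is an odd unimodular lattice with automorphism group $\{\pm1\}$ \cite{Ba}. Choose two of them, $U_1$ and $U_2$, with ranks congruent to $6$ and $7$ mod $8$ and adding up to $n-1$. They are indecomposable and not isometric, so $U=U_1\perp U_2$ has $O(U)=\{\pm1\}^2$. Let $c_i$ be a characteristic vector of $U_i$, and put $c=c_1+c_2$. The norm $B(c_i,c_i)$ is congruent to the rank of $U_i$ mod $8$.

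Let $N$ be the even sublattice of $U$. Then $N^\sharp=U\cup(\frac c2+U)$, and $N^\sharp/N$ is cyclic of order $4$. Nonzero vectors of $N^\sharp$ have norm at least $2$, because $U$ has no reflections and its characteristic vectors have norm at least $13$. With a new orthogonal vector $v$ of norm $12$, put
$$
S=(N\perp\Z v)+\Z\big(\tfrac c2+\tfrac v4\big).
$$
This lattice is even, since $B(c,c)\equiv5\pmod8$, and its determinant is $4\cdot12/16=3$.

The only vectors of norm $\frac43$ in $S^\sharp\subset N^\sharp\perp\Z\frac v{12}$ are $\pm\frac v3$. So, up to sign, an automorphism of $S$ fixes $v$. It then preserves $N=S\cap v^\perp$ and the class $\frac c2+N$, and hence $U$. As $c_1\in N$ and $c_2\notin N$, it is $\pm1$ on $U_1$ and $+1$ on $U_2$. Thus $O(S)$ has order $4$ and all its elements have determinant $1$. The coefficient of $\vartheta^n_{S,\det}$ at $\frac12S$ is $4$.
\end{proof}

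\begin{proof}[Proof of (ii)]
Put $k=\frac n2+4\equiv3\pmod4$ and $b=n-k$. A nonzero cusp form yields a cuspidal representation $\pi$ of $Sp(n,\mathbb A)$ which is unramified at all primes, with $\pi_\infty$ the holomorphic module of scalar weight $k$. We use the following results; see \cite{CT} for (a) and (b) in the setting of level one forms.
\begin{itemize}
\item[(a)] By Arthur \cite[Theorem 1.5.2]{Ar}, $\pi$ has a parameter $\psi=\boxplus_j\tau_j[d_j]$. Here $\tau_j$ is a self-dual unitary cuspidal representation of $GL(m_j)$, unramified at all primes, and $\sum m_jd_j=2n+1$. The integer $d_j$ is even exactly when $\tau_j$ is symplectic. The packet of $\psi_\infty$ contains $\pi_\infty$, and the standard $L$-function is
$$
L(s,\pi)=\prod_j\prod_{a=1}^{d_j}L\big(s+\tfrac{d_j+1}2-a,\tau_j\big).
$$
\item[(b)] Let $R[d]$ be the $d$-dimensional irreducible representation of $SL_2$, and let $\delta_t$ ($t>0$) be the parameter of the discrete series of weight $t+1$. By Moeglin and Renard \cite[\S1]{MR}, one of the following holds.
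\begin{itemize}
\item[(1)] $\psi_\infty$ is the sum of a quadratic or trivial character and of terms $\delta_t\boxtimes R[d]$ whose segments $[\frac{t-d+1}2,\frac{t+d-1}2]$ are pairwise disjoint.
\item[(2)] $\psi_\infty$ contains $\mathrm{sgn}^k\boxtimes R[2b+1]$.
\item[(3)] $\psi_\infty$ contains $\mathrm{sgn}^{k-1}\boxtimes R[2b+3]$, and $\pi_\infty$ occurs in the theta correspondence with a definite space of dimension $2k-2$.
\end{itemize}
\item[(c)] If a partial standard $L$-function of $\pi$ has a pole at $s_0>0$, then $\pi$ has a nonzero theta lift to a quadratic space over $\mathbb Q$ of dimension $2n+2-2s_0$ and trivial discriminant \cite[Theorem 7.2.5]{KR}.
\item[(d)] If a local component of $\pi$ occurs with two even-dimensional spaces of the same discriminant in different Witt towers, their dimensions add up to at least $4n+4$ \cite[\S\S1, 7]{SZ}. An unramified component occurs with the split space of dimension $2n+2$ \cite{Ra}.
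\end{itemize}
Since the $\tau_j$ are unramified, their central characters are trivial. So $m_j=1$ implies that $\tau_j=1$ and $d_j$ is odd, while $m_j=2$ implies that $d_j$ is even. Also $d_j\geq2b+1=n-7$ implies $m_j\leq2$. The infinitesimal character of $\pi_\infty$ consists of $0$ and the numbers $\pm(k-i)$, $1\leq i\leq n$. Its largest entry is $b+7$, the entry $b+1$ occurs once, and $b$ occurs twice.

In case (1) the nonzero entries come from the segments and their negatives. At most one segment contains $b$, so some segment contains $-b$. Its midpoint $t/2$ is positive and its upper end is at most $b+7$. Hence $d>2b+1$ and $t\leq7$. The corresponding $\tau_j$ has $m_j=2$ and gives a nonzero cusp form of weight $t+1\leq8$ for $SL(2,\Z)$, which is impossible.

In cases (2) and (3) the displayed term has odd $d_j\geq2b+1$, so it comes from $\tau_j=1$. This excludes (2), because $k$ is odd.

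In case (3) the other terms have total dimension $n+6$. One of them with $d_j\geq2b+3=n-5$ would have $m_j=1$ and would repeat the entry $b+1$. So they all have $d_j\leq2b+2$, and their factors in $L(s,\pi)$ are absolutely convergent Euler products at $s_0=b+2$. The term $1[2b+3]$ therefore gives a pole at $s_0$. By (c), $\pi$ lifts to a space $V$ of trivial discriminant and dimension $2k-2=n+6$. By (d), $V$ is split at every prime, and by (3) and (d) it is definite. After a change of sign if necessary, $V$ then contains a positive definite even unimodular lattice. This contradicts $n+6\equiv4\pmod8$.
\end{proof}

\end{document}
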